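\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{note}{{\bf Note}}

\newcommand{\M}{\mathbb{M}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Surface Spline Approximation on SO(3) with Arbitrary Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the approximation power of surface splines on $SO(3)$ for every sufficiently dense set of centers. The order $m>3/2$ of the kernel may be any real number, and the centers need not be separated. For targets with $s\le 2m$ derivatives in $L_p$ and error measured in $L_q$, we give matching upper and lower bounds in terms of a norm of the distance to the centers. At full smoothness, and in a range below it, the optimal order is attained by ordinary interpolation, which also satisfies a pointwise estimate governed by the local spacing. As consequences, we identify the saturation order and bound the Lebesgue constants of quasiuniform centers for all real orders. The proofs apply on any compact Riemannian manifold without boundary.
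\end{abstract}

\maketitle

\section{Introduction}
Kernel methods approximate a function by a combination $\sum_{\xi\in\Xi}A_\xi k(\cdot,\xi)$, and much of their appeal is that the centers $\Xi$ can be placed wherever the data happen to lie. Measured orientations, for example, tend to accumulate in some parts of the rotation group and to leave gaps in others. The sharpest error estimates, by contrast, usually assume that the centers are quasiuniform, and they register only the largest gap.

On $SO(3)$, Hangelbroek and Schmid \cite{HS} introduced the surface splines $k_m(x,y)=\bigl(\sin\frac{\dist(x,y)}{2}\bigr)^{2m-3}$ for integers $m\ge2$. Their main theorem provides an approximant from the span of $k_m(\cdot,\xi)$, $\xi\in\Xi$, with $L_p$ error at most
\begin{equation}\label{old}
C h^{2m}\|f\|_{W_p^{2m}},
\end{equation}
where $h$ is the fill distance. The approximant is built from integrals of derivatives of $f$, not from its samples.

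Hangelbroek, Narcowich and Ward \cite{HNW} then showed that interpolation (in $L_\infty$) and least squares approximation (in $L_p$) achieve the same order. Their argument, which goes back to Matveev's study of $D^m$-splines on irregular Euclidean grids (see \cite{Mat}), needs an integer $m$, and their constants depend on the mesh ratio. On $\reals^d$, DeVore and Ron \cite{DeRo} constructed approximants that adapt to the local spacing, and Hangelbroek \cite{Hpen} transferred these estimates to interpolation for integer $m$ and locally quasiuniform centers. For real orders there are $L_p$ direct and inverse theorems for best approximation on spheres \cite{MNPW}. There is also an $L_2$ based theory of interpolation, which runs from Schaback's doubling argument \cite{Sch} to recent estimates in high order Sobolev norms \cite{HRW} and to inverse and saturation theorems for quasiuniform centers \cite{Wen}.

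Our aim is to remove the restrictions on the order and on the separation, and to replace (\ref{old}) by a two-sided estimate. Let $\delta(x):=\dist(x,\Xi)$, so that $h=\|\delta\|_\infty$. With $d=3$ and $1\le p,q\le\infty$, put
\begin{equation}\label{Edef}
\E^s_{p,q}(\Xi):=
\begin{cases}
h^{s-d(1/p-1/q)}, & p\le q,\\
\|\delta\|_{\gamma}^{s}\quad\text{with }\gamma:=s\,(1/q-1/p)^{-1}, & q<p.
\end{cases}
\end{equation}
Write $S_\Xi$ for the spline space, $I_\Xi$ for interpolation, and $H_p^s$ for the Bessel potential space. We prove the following for all real $m>3/2$ and all finite $\Xi$ with $h\le h_0$. Neither $h_0$ nor the constants depend on $\Xi$.
\begin{itemize}
\item For $d(1/p-1/q)_+<s\le 2m$,
$$\sup_{\|f\|_{H_p^s}\le1}\ \inf_{g\in S_\Xi}\|f-g\|_q\ \asymp\ \E^s_{p,q}(\Xi).$$
\item Interpolation attains this order if $m+d(1/p-1/2)_+<s\le 2m$, a range that contains $s=2m$ for every $p$. In particular, $I_\Xi$ satisfies (\ref{old}) in every $L_p$, however strongly the centers cluster.
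\item The interpolation error is local: $|f-I_\Xi f|\le C\rho^{2m}M(\L_mf)$ pointwise. Here $\rho\le h$ measures the local spacing, $\L_m$ is the operator that $k_m$ inverts, and $M$ is the maximal operator.
\end{itemize}
We also show that $2m$ is the saturation order, and that Lebesgue constants are bounded in terms of the mesh ratio. The latter extends the bound of \cite{HNW} to non-integer $m$, where $\L_m$ is not a local operator.

The quantity (\ref{Edef}) is due to Krieg and Sonnleitner \cite{KS}. For $1<p<\infty$ and $s>d/p$ they proved that it is the order of the smallest error of any method that uses only samples on $\Xi$. Their upper bound comes from a moving least squares method adapted to $\Xi$. What is new here is that the same quantity governs the spaces $S_\Xi$, and that the unmodified interpolant realizes it. Some cases are accessible by Hilbert space methods, notably $s=2m$ with $q\le2\le p$, where the doubling argument applies. The others, including $p=q=\infty$, call for pointwise information.

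That information comes from a weighted energy estimate in the manner of Agmon \cite{Ag} and Davies \cite{Da}. As $\L_m$ may be nonlocal, we use algebraic weights. That algebraic off-diagonal decay survives inversion is familiar from Jaffard \cite{Ja}, but here the length scale varies from point to point. We show that every weight exponent below $m+d/2$ is allowed, and this suffices because $m+d/2>d$.

Section 2 collects the analytic tools. In Section 3 we define surface splines of real order and represent the interpolation error by a kernel. Section 4 proves that this kernel is localized. The error estimates and lower bounds are in Section 5, and Section 6 discusses their scope.

\section{Background}
The group structure is needed only to identify the operator behind the kernel. We therefore work on a compact, connected, smooth Riemannian manifold $\M$ of dimension $d$, without boundary, with $SO(3)$ as the principal example.

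\subsection{Basic Facts}
Functions are real valued, $\mu$ is the normalized volume, and $p'$ is the exponent conjugate to $p$. Constants $c,C>0$ may depend on $\M$, on the operators and on the exponents involved, but never on $\Xi$. Balls satisfy $cr^d\le\mu(B(x,r))\le Cr^d$ for $r\le\mathrm{diam}\,\M$. For $r>0$ we use the same symbol for the kernel
$$\Phi_r^\nu(x,y):=r^{-d}\Bigl(1+\frac{\dist(x,y)}{r}\Bigr)^{-\nu}$$
and for its integral operator. If $\nu>d$, summation over annuli and Young's inequality give
\begin{equation}\label{young}
\Phi_r^\nu|g|\le C\,Mg,\qquad \|\Phi_r^\nu g\|_q\le Cr^{-d(1/p-1/q)}\|g\|_p\quad(1\le p\le q\le\infty).
\end{equation}
Here $M$ is the Hardy--Littlewood maximal operator, which is bounded on $L_p$ for $1<p\le\infty$.

On $SO(3)$ the distance $\dist(x,y)=\omega(y^{-1}x)$ is the rotation angle. The Laplace--Beltrami operator has eigenvalues $\ell(\ell+1)$, with eigenspaces $\mathcal H_\ell$. We set $\Pi_n=\bigoplus_{\ell\le n}\mathcal H_\ell$ and $\Pi_{-1}=\{0\}$. Class functions are integrated against $\frac2\pi\sin^2(\omega/2)\dif\omega$ on $[0,\pi]$, and the characters $\mathfrak c_\ell=\sin((\ell+\frac12)\omega)/\sin(\omega/2)$ form an orthonormal basis for them. The orthogonal projector onto $\mathcal H_\ell$ has the kernel $(2\ell+1)\mathfrak c_\ell(y^{-1}x)$. See \cite[Section 2]{HS}.

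\subsection{Harmonic Analysis and Kernels}
Let $\Delta\ge0$ be the Laplace--Beltrami operator of $\M$. A {\em multiplier of order $t$} is an operator $\B=b(\sqrt\Delta)$, where $b$ is real, even and smooth, and $|b^{(k)}(\tau)|\le C_k(1+|\tau|)^{t-k}$ for all $k$. An example is $\Lambda^t:=(1+\Delta)^{t/2}$. Orders add under composition, and the class is not affected by changing finitely many eigenvalues.

We use the following localization theorem \cite[Theorem 3.1]{KP}. For each $\nu>0$ there are $k$ and $C$ such that, if $b$ is even, smooth and supported in $[-2,2]$, and $0<r\le1$, then the kernel of $b(r\sqrt\Delta)$ is bounded in modulus by $C\|b\|_{C^k}\Phi_r^\nu$.

Fix smooth, even functions $\psi_0$ and $\psi_j=\psi(2^{-j}\cdot)$, $j\ge1$, with $\sum_{j\ge0}\psi_j^2=1$, where $\psi_0$ is supported in $|\tau|\le2$ and $\psi$ in $\frac12\le|\tau|\le2$. Put $P_j=\psi_j(\sqrt\Delta)$. For a multiplier $\B$ of order $t$ and any $\nu>0$, the theorem gives
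\begin{equation}\label{LP}
|(\B P_j)(x,y)|+|(\B P_j^2)(x,y)|\le C2^{jt}\,\Phi^\nu_{2^{-j}}(x,y).
\end{equation}
Now sum over $j$. If $t<0$, we find that $\B$ is bounded on every $L_p$. If $t>0$, the kernels of $\B P_j^2$ are summable locally uniformly off the diagonal. There $\B$ is represented by a kernel $K_\B$ with
\begin{equation}\label{offdiag}
|K_\B(x,y)|\le C\,\dist(x,y)^{-d-t}.
\end{equation}

\subsection{Smoothness Spaces}
For $s>0$ and $1\le p\le\infty$, let $H_p^s=\Lambda^{-s}L_p$, with norm $\|f\|_{H_p^s}=\|\Lambda^sf\|_p$. The space $H^s:=H^s_2$ is the usual Sobolev--Slobodeckij space defined by charts. By (\ref{young}) and (\ref{LP}),
\begin{equation}\label{embed}
H_p^s\subset H^m\qquad\text{if } s>m+d(1/p-1/2)_+ .
\end{equation}
We always assume $m>d/2$, so that $H^m$ consists of H\"older continuous functions.

\begin{lemma}\label{atom}
Let $\B$ be a multiplier of order $t>0$. Let $1\le u\le2$, $\beta=d(1/u-1/2)$ and $n>t+\beta$. Suppose that $g$ is supported in $B(x,r)$ and that $\|g\|_{H^n}+r^{-n}\|g\|_2\le A$. Then $\B g=\sum_j\B P_j^2g$ converges in $L_{u'}$, and
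$$\|\B g\|_{u'}\le CAr^{n-t-\beta},\qquad |\B g(y)|\le CAr^{n-t+d/2}\,\Phi_r^{d+t}(x,y)\quad\text{for }y\notin B(x,2r).$$
\end{lemma}
\begin{proof}
By (\ref{young}) and (\ref{LP}),
$$\|\B P_j^2g\|_{u'}\le C2^{j(t+\beta)}\|P_jg\|_2\le CA2^{j(t+\beta)}\min(r^n,2^{-jn}).$$
Summing over $j$ gives the first bound. The second follows from (\ref{offdiag}), because $\|g\|_1\le CAr^{n+d/2}$.
\end{proof}

Fix $r_0\le1$ smaller than half the injectivity radius. Fix also a smooth $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. For $r\le r_0$ the bump $\phi_{y,r}:=\phi(\dist(\cdot,y)/r)$ satisfies $|\nabla^k\phi_{y,r}|\le C_kr^{-k}$. Lemma \ref{atom}, with $u=1$ and a large integer $n$, shows that
\begin{equation}\label{bump}
|\B\phi_{y,r}(x)|\le Cr^{-t}\Bigl(1+\frac{\dist(x,y)}r\Bigr)^{-d-t}
\end{equation}
for $\B$ of order $t>0$. In the other direction,
\begin{equation}\label{bumplow}
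\|\phi_{y,r}\|_{H^m}\ge c\,r^{d/2-m}.
\end{equation}
To see this, split the sum in $1\le\sum_j\|P_j^2\phi_{y,r}\|_\infty$ at $2^j=\tau$. By (\ref{LP}) we get $1\le C(\tau r)^d+C\tau^{d/2-m}\|\phi_{y,r}\|_{H^m}$. Now take $\tau$ to be a small multiple of $1/r$.

\section{Surface Splines of Real Order}
For real $m>3/2$ and $\omega=\omega(y^{-1}x)$, define on $SO(3)$
$$k_m(x,y):=\begin{cases}(\sin\frac\omega2)^{2m-3},& m-\frac32\notin\nat,\\[2pt]
(\sin\frac\omega2)^{2m-3}\log\sin\frac\omega2,& m-\frac32\in\nat.\end{cases}$$
Fix an integer $\ell_0\ge-1$, with $\ell_0\ge m-\frac32$ in the logarithmic case. The associated splines are the functions
\begin{equation}\label{spline}
\sum_{\xi\in\Xi}A_\xi k_m(\cdot,\xi)+P,\qquad P\in\Pi_{\ell_0},\quad \sum_{\xi\in\Xi}A_\xi Q(\xi)=0\ \text{ for all }Q\in\Pi_{\ell_0}.
\end{equation}
For integer $m$, the choice $\ell_0=-1$ gives the span used in (\ref{old}), and $\ell_0\ge m-2$ gives the interpolation spaces of \cite[Section 3.2]{HS}.

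\subsection{Chebyshev coefficients and the underlying operator}
We begin by extending the expansion of \cite[Section 3.1]{HS} to real $m$.

\begin{lemma}\label{coeff}
Write $k_m(x,y)=\sum_\ell\widetilde k_m(\ell)\mathfrak c_\ell(y^{-1}x)$. There is $c_m\ne0$ such that
$$\widetilde k_m(\ell)=c_m\frac{\Gamma(\ell+\frac32-m)}{\Gamma(\ell+\frac12+m)}\qquad\text{for }\ell>\ell_0 .$$
\end{lemma}
\begin{proof}
If $m-\frac32\notin\nat$, orthonormality and the integral \cite[3.631.1]{GR} give
$$\widetilde k_m(\ell)=\frac2\pi\int_0^\pi(\sin\theta)^{2m-2}\sin((2\ell+1)\theta)\dif\theta
=\frac{2(-1)^\ell4^{1-m}\,\Gamma(2m-1)}{\Gamma(m+\ell+\frac12)\Gamma(m-\ell-\frac12)}.$$
The reflection formula yields the claim with $c_m=-\frac2\pi4^{1-m}\Gamma(2m-1)\cos\pi m$. The logarithmic kernel arises by applying $\frac12\partial_m$ to the power kernel. In that case $\cos\pi m=0$, and the quotient of gamma functions is regular for $\ell>m-\frac32$. So the claim holds with $c_m=4^{1-m}\Gamma(2m-1)\sin\pi m$.
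\end{proof}

Let $\L_m$ vanish on $\Pi_{\ell_0}$ and act on $\mathcal H_\ell$, $\ell>\ell_0$, as multiplication by the nonzero number $z\,\Gamma(z+m)/\Gamma(z+1-m)$, where $z=\ell+\frac12$. The next definition isolates what we need from this operator.

\begin{definition}\label{adm}
Let $m>d/2$. An operator $\L$ on $\M$ is {\em admissible of order $2m$} if $\L-\Lambda^{2m}$ is a multiplier of order $2m-1$. For $f,g\in H^m$ and finite $\Xi\subset\M$ we put $a(f,g):=\langle\L f,g\rangle$ and
$$V_\Xi:=\{v\in H^m: v|_\Xi=0\},\qquad S_\Xi:=\{g\in H^m: a(g,v)=0\text{ for all }v\in V_\Xi\}.$$
\end{definition}

The form $a$ is symmetric, and the spectral theorem shows that
\begin{equation}\label{garding}
|a(f,g)|\le C\|f\|_{H^m}\|g\|_{H^m},\qquad a(f,f)\ge\tfrac34\|f\|_{H^m}^2-C\|f\|_2^2 .
\end{equation}
Since $\L\Lambda^{-2m}$ differs from the identity by a multiplier of order $-1$, we also have
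\begin{equation}\label{Lbound}
\|\L f\|_p\le C\|f\|_{H_p^{2m}},\qquad 1\le p\le\infty.
\end{equation}
For $\L=\Lambda^{2m}$, the space $S_\Xi$ is spanned by the Whittle--Mat\'ern kernels of $\M$ centered on $\Xi$. The surface splines fit in as follows.

\begin{proposition}\label{ident}
The operator $\L_m$ is admissible on $SO(3)$, and $S_\Xi$ consists of the functions (\ref{spline}).
\end{proposition}
\begin{proof}
On $\mathcal H_\ell$ the eigenvalue $\tau$ of $\sqrt\Delta$ satisfies $\ell+\frac12=(\tau^2+\frac14)^{1/2}$. Put $z=(\tau^2+\frac14)^{1/2}$. By Stirling's formula, $z\,\Gamma(z+m)/\Gamma(z+1-m)-(1+\tau^2)^m$ is analytic and $O(|\tau|^{2m-1})$ for large $\tau$ in a sector about the positive axis. Cauchy's estimates now give admissibility.

By Lemma \ref{coeff}, $\widetilde k_m(\ell)=O(\ell^{1-2m})$, so $k_m(\cdot,\xi)\in H^m$. The lemma also gives
$$a(k_m(\cdot,\xi),v)=\tfrac{c_m}2\,(v-v_0)(\xi),$$
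where $v_0$ is the orthogonal projection of $v$ onto $\Pi_{\ell_0}$. Hence the function $g$ in (\ref{spline}) satisfies $a(g,v)=\frac{c_m}2\sum A_\xi v(\xi)$ for all $v\in H^m$, and it lies in $S_\Xi$.

Conversely, if $g\in S_\Xi$, then $a(g,v)=\frac{c_m}2\sum A_\xi v(\xi)$ for some coefficients $A_\xi$. These annihilate $\Pi_{\ell_0}=\ker\L_m$. It follows that $g-\sum A_\xi k_m(\cdot,\xi)\in\ker\L_m$.
\end{proof}

From now on, $\L$ is any admissible operator of order $2m$ on $\M$.

\subsection{Interpolation}
We need a local zeros lemma of the kind introduced by Duchon \cite{Du}; see \cite{NWW} for fractional orders. We include a proof of the form we use. For smooth $\varphi$, write $[\varphi]_r:=\max_{0\le k\le\lceil m\rceil}r^k\|\nabla^k\varphi\|_\infty$.

\begin{lemma}\label{zeros}
After decreasing $r_0$, there are $K\ge1$ and $0<\eps_0<\frac12$ with the following property. To each $v\in V_\Xi$ one can assign $D_v\in L_2$, with $\|D_v\|_2\le C\|v\|_{H^m}$, such that, whenever $r\le r_0$ and $\delta\le\eps_0r$ on $B(y,Kr)$,
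\begin{align*}
\|v\|_{L_\infty(B(y,r))}&\le Cr^{m-d/2}\|D_v\|_{L_2(B(y,Kr))},\\
\|\varphi v\|_{H^m}+r^{-m}\|\varphi v\|_2&\le C[\varphi]_r\|D_v\|_{L_2(B(y,Kr))}
\end{align*}
for every smooth $\varphi$ supported in $B(y,r)$.
\end{lemma}
\begin{proof}
Let $\ball$ be the unit ball of $\reals^d$. Choose finitely many charts $\Theta:U\to\ball$, each the restriction of a chart defined near $\overline U$, such that the sets $\Theta^{-1}(\frac12\ball)$ cover $\M$. Let $L\ge1$ be a common bi-Lipschitz constant, and put $K=L^2$. Write $v_\Theta=v\circ\Theta^{-1}$ and $k=\lfloor m\rfloor$. Let $D_v(x)^2$ be the sum, over the charts containing $x$, of
$$|\nabla^kv_\Theta(\Theta x)|^2\quad\text{if }m=k,\qquad
\int_\ball\frac{|\nabla^kv_\Theta(\Theta x)-\nabla^kv_\Theta(X)|^2}{|\Theta x-X|^{d+2(m-k)}}\dif X\quad\text{if }m>k.$$
Then $\|D_v\|_2\le C\|v\|_{H^m}$.

Given $y$, pick a chart with $\Theta y\in\frac12\ball$. For small $r_0$ we have $Lr<\frac14$ and $B(y,2Kr)\subset U$. The map $X\mapsto\Theta^{-1}(\Theta y+LrX)$ sends $\ball$ onto a set between $B(y,r)$ and $B(y,Kr)$. Let $\tilde v$ be the pullback of $v$ under this map. Its top order seminorm satisfies
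$$|\tilde v|_{H^m(\ball)}\le Cr^{m-d/2}\|D_v\|_{L_2(B(y,Kr))}.$$
The Bramble--Hilbert lemma, which holds for fractional orders as well \cite{DS}, provides a polynomial $P$ of degree less than $m$ with
$$\|\tilde v-P\|_{L_\infty(\ball)}\le C\|\tilde v-P\|_{H^m(\ball)}\le C|\tilde v|_{H^m(\ball)}.$$
Each point of $\frac12\ball$ lies within $\eps_0$ of a zero of $\tilde v$. By equivalence of norms on polynomials, $\|\nabla P\|_{L_\infty(\ball)}\le C_1\|P\|_{L_\infty(\frac12\ball)}$. Hence
$$\|P\|_{L_\infty(\frac12\ball)}\le\|\tilde v-P\|_{L_\infty(\ball)}+C_1\eps_0\|P\|_{L_\infty(\frac12\ball)}.$$
If $C_1\eps_0\le\frac12$, we conclude that $\|\tilde v\|_{H^m(\ball)}\le C|\tilde v|_{H^m(\ball)}$. Sobolev's embedding gives the $L_\infty$ bound, and with it the bound for $\|\varphi v\|_2$. Finally, the pullback of $\varphi v$ has norm at most $C[\varphi]_r\|\tilde v\|_{H^m(\ball)}$ in $H^m(\reals^d)$, and undoing the dilation multiplies this by at most $Cr^{d/2-m}$.
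\end{proof}

Suppose that $h\le\eps_0r_0$, and cover $\M$ by balls of radius $h/\eps_0$ whose $K$-fold dilates have bounded overlap. The lemma gives $\|v\|_2\le Ch^m\|v\|_{H^m}$ on $V_\Xi$. By (\ref{garding}) there is $h_0\le\eps_0r_0$, depending only on $\M$ and $\L$, such that
\begin{equation}\label{coercive}
a(v,v)\ge\tfrac12\|v\|_{H^m}^2\qquad\text{for } v\in V_\Xi,\ h\le h_0 .
\end{equation}
We assume $h\le h_0$ everywhere below, except in Theorem \ref{sat}. Then $H^m=S_\Xi\oplus V_\Xi$, so any data on $\Xi$ are matched by exactly one element of $S_\Xi$. We write $I_\Xi f=\sum_\xi f(\xi)\chi_\xi$ for this interpolant, where the $\chi_\xi$ are the Lagrange functions.

\subsection{Integral representation of the error}
By (\ref{coercive}), for each $x\in\M$ there is a unique $e_x\in V_\Xi$ with
\begin{equation}\label{riesz}
a(e_x,v)=v(x)\qquad\text{for all }v\in V_\Xi.
\end{equation}
The {\em error kernel} $e(x,y):=e_x(y)=a(e_x,e_y)$ is symmetric and continuous. For $f\in H^m$ we have $f-I_\Xi f\in V_\Xi$ and $a(I_\Xi f,e_x)=0$. Therefore
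\begin{equation}\label{rep}
f(x)-I_\Xi f(x)=a(f,e_x)=\int_\M e(x,y)\,\L f(y)\dif\mu(y).
\end{equation}
The second equality holds when $\L f\in L_1$, as one sees by approximating $e_x$ in $H^m$ by smooth functions.

\begin{note}
On $SO(3)$ with $\ell_0=-1$, we have $\frac{c_m}{2}e(x,y)=k_m(x,y)-\sum_\xi\chi_\xi(y)k_m(x,\xi)$. This is the replacement error of \cite[Section 4]{HS}, with the Lagrange functions as coefficient kernel. The method of \cite{HS} does not apply to it, since that method requires coefficients that are locally supported and uniformly summable.
\end{note}

\section{Localizing the Error Kernel}
We show that $e(x,\cdot)$ is concentrated near $x$, on the scale of the local spacing. That scale is defined in \ref{ss_density}. The weighted estimate is proved in \ref{ss_weight} and applied to $e$ in \ref{ss_decay}.

\subsection{The local density}\label{ss_density}
Fix $\sigma>0$ and set
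\begin{equation}\label{rho}
\rho_z(x):=\delta(z)\Bigl(1+\frac{\dist(x,z)}{\delta(z)}\Bigr)^{-\sigma},\qquad \rho(x):=\sup_{z\notin\Xi}\rho_z(x).
\end{equation}
This is the majorant of DeVore and Ron \cite{DeRo}, applied to the distance function. Property (b) below is the slow growth condition of \cite{Hloc}. The larger $\sigma$ is, the smaller is the influence of a distant gap.

\begin{lemma}\label{density}
Let $\theta=\sigma/(1+\sigma)$.
\begin{itemize}
\item[(a)] $\rho$ is positive and $\sigma$-Lipschitz, and $\delta\le\rho\le h$.
\item[(b)] $\rho(y)\le C\rho(x)\bigl(1+\dist(x,y)/\rho(x)\bigr)^\theta$ for all $x,y$.
\item[(c)] $\|\rho\|_\gamma\le C\|\delta\|_\gamma$ if $d/\sigma<\gamma<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\rho_z$ is positive and $\sigma$-Lipschitz, with maximum $\rho_z(z)=\delta(z)$. This gives (a).

For (b), the inequality $\rho_z(x)\le\rho(x)$ implies $\delta(z)^{1+\sigma}\le2^\sigma\rho(x)\max\{\delta(z),\dist(x,z)\}^\sigma$. Hence
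$$\rho_z(y)\le\delta(z)\le C\rho(x)^{1-\theta}\bigl(\rho(x)+\dist(x,z)\bigr)^\theta .$$
This suffices if $\dist(x,z)\le2\,\dist(x,y)$. Otherwise $\dist(y,z)\ge\frac12\dist(x,z)$, and then $\rho_z(y)\le2^\sigma\rho_z(x)\le2^\sigma\rho(x)$.

For (c), let $z'\in B(z,\delta(z)/2)$. Then $\delta(z')$ is comparable to $\delta(z)$, and $\rho_z(x)\le C\rho_{z'}(x)$. Averaging over this ball and taking the supremum over $z$, we get
$$\rho(x)^\gamma\le C\int_{\M\setminus\Xi}\delta(z')^\gamma\,\Phi^{\gamma\sigma}_{\delta(z')}(x,z')\dif\mu(z').$$
Now integrate in $x$.
\end{proof}

By (b), we have $\delta\le C\rho(y)(1+KA)^\theta$ on $B(y,KA\rho(y))$. Since $\theta<1$, the radius $r=A\rho(y)$ meets the density hypothesis of Lemma \ref{zeros} for a large constant $A$. Thus
\begin{equation}\label{point}
|v(y)|\le C\rho(y)^{m-d/2}\|v\|_{H^m},\qquad v\in V_\Xi .
\end{equation}
(If $A\rho(y)>r_0$, this is simply Sobolev's embedding.)

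\subsection{A weighted energy estimate}\label{ss_weight}
Embed $\M$ smoothly in a Euclidean space, scaled so that $c\,\dist(x,y)\le|x-y|\le\dist(x,y)$. Given $x\in\M$, $0<R\le1$ and $\kappa>0$, define
$$\lambda(y):=\bigl(R^2+|x-y|^2\bigr)^{1/2},\qquad w:=(\lambda/R)^\kappa .$$
The function $\lambda$ is $1$-Lipschitz, bounded, and comparable to $R+\dist(x,\cdot)$. It satisfies $|\nabla^k\lambda|\le C_k\lambda^{1-k}$, and so
\begin{equation}\label{wder}
|\nabla^kw^{\pm1}|\le C_k\,w^{\pm1}\lambda^{-k}
\end{equation}
uniformly in $x$ and $R$.

Let $0<\eps\le1/(8K)$ satisfy $\eps(1+\mathrm{diam}\,\M)\le r_0$, and assume that
\begin{equation}\label{dense}
\delta\le\tfrac12\eps_0\,\eps\lambda\quad\text{on }\M .
\end{equation}
In this subsection the constants do not depend on $\eps$, $x$ or $R$.

Choose a maximal family of disjoint balls $B(y_i,r_i/8)$ with $r_i=\eps\lambda(y_i)$. By maximality and the Lipschitz property, the balls $B(y_i,r_i/2)$ cover $\M$. On $B(y_i,4Kr_i)$ we have $\frac12\le\lambda/\lambda(y_i)\le\frac32$. So two of the balls $B(y_i,2Kr_i)$ that meet have comparable radii, and by a volume count each meets at most $C$ others. Consequently
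$$\varphi_i:=\phi_{y_i,r_i}\Big/\sum_j\phi_{y_j,r_j}$$
is a partition of unity with $[\varphi_i]_{r_i}\le C$. By (\ref{dense}), Lemma \ref{zeros} applies to each $B(y_i,r_i)$. For $z\in V_\Xi$ and $E_i:=\|D_z\|_{L_2(B(y_i,Kr_i))}$ it gives the Hardy inequality
\begin{equation}\label{hardy}
\|(\eps\lambda)^{-m}z\|_2^2\le C\sum_iE_i^2\le C\|z\|_{H^m}^2 .
\end{equation}

\begin{lemma}\label{weighted}
Let $0<\kappa<m+d/2$. There is $\eps>0$, depending only on $\M$, $\L$ and $\kappa$, such that (\ref{dense}) implies
$$a(v,w^2v)\ge\tfrac14\|wv\|_{H^m}^2\qquad\text{for all }v\in V_\Xi .$$
\end{lemma}
\begin{proof}
Put $z=wv\in V_\Xi$. Then $a(v,w^2v)-a(z,z)=\sum_{i,j}J_{ij}$, where
$$J_{ij}:=a(w^{-1}\varphi_iz,\,w\varphi_jz)-a(\varphi_iz,\varphi_jz).$$
By (\ref{coercive}) it suffices to prove that $\sum|J_{ij}|\le C\eps\|z\|_{H^m}^2$.

{\bf Case I:} $\dist(y_i,y_j)<2(r_i+r_j)$. Each index occurs in at most $C$ such pairs, and $r_j$ is comparable to $r_i$. The number $J_{ij}$ does not change if $w$ is replaced by $\tilde w=w/w(y_i)$. On the supports of $\varphi_i$ and $\varphi_j$, the function $\lambda$ is comparable to $\lambda(y_i)$ and differs from it by at most $C\eps\lambda(y_i)$. Together with (\ref{wder}), this gives
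$$[(\tilde w^{-1}-1)\varphi_i]_{r_i}+[(\tilde w-1)\varphi_j]_{r_j}\le C\eps .$$
Write
$$J_{ij}=a\bigl((\tilde w^{-1}-1)\varphi_iz,\,\tilde w\varphi_jz\bigr)+a\bigl(\varphi_iz,\,(\tilde w-1)\varphi_jz\bigr).$$
By (\ref{garding}) and Lemma \ref{zeros}, $|J_{ij}|\le C\eps E_iE_j$. These pairs therefore contribute at most $C\eps\sum E_i^2\le C\eps\|z\|_{H^m}^2$.

{\bf Case II:} $\dist(y_i,y_j)\ge2(r_i+r_j)$. Now the supports are disjoint, so
$$J_{ij}=\iint K_\L(y,y')\Bigl(\frac{w(y')}{w(y)}-1\Bigr)(\varphi_iz)(y)\,(\varphi_jz)(y')\dif\mu(y)\dif\mu(y').$$
Let $\lambda_+$ and $\lambda_-$ be the larger and the smaller of $\lambda(y)$ and $\lambda(y')$. Where the integrand is nonzero, $\dist(y,y')\ge r_i+r_j\ge\eps\lambda_+/2$. Put $Z=(\eps\lambda)^{-m}|z|$. By (\ref{offdiag}), the sum of $|J_{ij}|$ over these pairs is at most $C\iint N(y,y')Z(y)Z(y')$, where
$$N(y,y'):=\frac{\eps^{2m}\lambda_+^m\lambda_-^m}{\dist(y,y')^{d+2m}}\Bigl(\Bigl(\frac{\lambda_+}{\lambda_-}\Bigr)^\kappa-1\Bigr)\,\mathbf 1_{\{\dist(y,y')\ge\eps\lambda_+/2\}} .$$
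In view of (\ref{hardy}), it remains to show that the symmetric kernel $N$ has norm at most $C\eps$ on $L_2$. We split it into two parts.

Where $\lambda_+\le2\lambda_-$, we have $(\lambda_+/\lambda_-)^\kappa-1\le C\,\dist(y,y')/\lambda(y)$. Since $2m>1$, the integral of this part of $N$ with respect to $y'$ is at most
$$C\eps\,(\eps\lambda(y))^{2m-1}\int_{\dist(y,y')\ge\eps\lambda(y)/2}\dist(y,y')^{-d-(2m-1)}\dif\mu(y')\le C\eps ,$$
and Schur's test applies.

Where $\lambda_+>2\lambda_-$, we have $\dist(y,y')\ge\lambda_+-\lambda_-\ge\lambda_+/2$. Thus
$$N(y,y')\le C\eps^{2m}(\lambda_+\lambda_-)^{-d/2}(\lambda_-/\lambda_+)^{m+d/2-\kappa}.$$
The shell $\Omega_k=\{2^k\le\lambda<2^{k+1}\}$, $k\in\mathbb Z$, has measure at most $C2^{kd}$. So $\int_{\Omega_k}\lambda^{-d/2}Z\le C\|Z\|_{L_2(\Omega_k)}$, and this part contributes at most
$$C\eps^{2m}\sum_{k,l}2^{-|k-l|(m+d/2-\kappa)}\|Z\|_{L_2(\Omega_k)}\|Z\|_{L_2(\Omega_l)}\le C\eps\|Z\|_2^2 .$$
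The last step uses $\kappa<m+d/2$.
\end{proof}

\subsection{Decay of the error kernel}\label{ss_decay}
We first decompose $e_x$ into pieces of growing support and decreasing energy.

\begin{proposition}\label{decomp}
Let $\sigma>0$ and $0<\kappa<m+d/2$. For each $x\in\M$, the function $e_x$ is a finite sum $\sum_{k\ge0}g_k$, where $g_k\in V_\Xi$ is supported in $B(x,C2^k\rho(x))$ and
$$\|g_k\|_{H^m}+(2^k\rho(x))^{-m}\|g_k\|_2\le C2^{-k\kappa}\rho(x)^{m-d/2}.$$
\end{proposition}
\begin{proof}
Fix $\eps$ as in Lemma \ref{weighted}; constants may now depend on it. Let $R=A\rho(x)$ with $A\ge1$. By Lemma \ref{density},
$$\delta(y)\le C\rho(x)^{1-\theta}\bigl(\rho(x)+\dist(x,y)\bigr)^\theta\le CA^{\theta-1}\lambda(y).$$
We may therefore fix $A$, independently of $x$ and $\Xi$, so that (\ref{dense}) holds.

If $R>1$, then $1/A<\rho(x)\le1$. Since $\|e_x\|_{H^m}\le C$ by (\ref{coercive}) and (\ref{riesz}), the single term $g_0=e_x$ will do.

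If $R\le1$, put $z=we_x$. We use Lemma \ref{weighted}, then (\ref{riesz}) with $w(x)=1$, and then (\ref{point}):
$$\tfrac14\|z\|_{H^m}^2\le a(e_x,w^2e_x)=z(x)\le C\rho(x)^{m-d/2}\|z\|_{H^m}.$$
Hence $\|z\|_{H^m}\le C\rho(x)^{m-d/2}$. Define
$$g_k:=\psi_k^2(\lambda/R)\,e_x=\sum_i\bigl(\varphi_i\,\psi_k^2(\lambda/R)\,w^{-1}\bigr)z .$$
On the support of $g_k$, $\lambda$ is comparable to $2^kR$. This gives the support condition. It also shows that at most $C$ indices $i$ contribute, each with $r_i$ comparable to $2^kR$ and with $[\varphi_i\psi_k^2(\lambda/R)w^{-1}]_{r_i}\le C2^{-k\kappa}$. Lemma \ref{zeros} completes the proof.
\end{proof}

\begin{lemma}\label{decay}
For each $\sigma>0$ there is $\nu>d$ such that
\begin{equation}\label{local}
|e(x,y)|\le C\rho(x)^{2m}\,\Phi^\nu_{\rho(x)}(x,y).
\end{equation}
Moreover, for each $\kappa$ with $d<\kappa<m+d/2$,
\begin{equation}\label{global}
|e(x,y)|\le Ch^{2m}\,\Phi_h^\kappa(x,y).
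\end{equation}
\end{lemma}
\begin{proof}
Apply (\ref{point}) to each $g_k$, and sum over those $k\ge0$ with $C2^k\rho(x)>\dist(x,y)$. The result is
$$|e(x,y)|\le C\bigl(\rho(x)\rho(y)\bigr)^{m-d/2}\Bigl(1+\frac{\dist(x,y)}{\rho(x)}\Bigr)^{-\kappa}.$$
Since $\rho\le h$, this implies (\ref{global}). By Lemma \ref{density}(b) it also implies (\ref{local}) with $\nu=\kappa-\theta(m-d/2)$. As $\kappa$ increases to $m+d/2$, this exponent tends to $d+(1-\theta)(m-d/2)>d$.
\end{proof}

\section{Approximation Schemes and Main Results}
Throughout this section $\L$ is admissible of order $2m$, $1\le p,q\le\infty$, and $\E^s_{p,q}$ and $\gamma$ are as in (\ref{Edef}). By Proposition \ref{ident}, every statement applies to the surface splines on $SO(3)$, with $d=3$ and any real $m>3/2$.

When $q<p$, we prove norm estimates by choosing $\sigma>d/\gamma$ in (\ref{rho}). H\"older's inequality and Lemma \ref{density}(c) then give
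\begin{equation}\label{holder}
\|\rho^sG\|_q\le\|\rho\|_\gamma^s\|G\|_p\le C\,\E^s_{p,q}(\Xi)\|G\|_p .
\end{equation}

\subsection{Functions of Full Smoothness}
\begin{theorem}\label{main:full}
Let $\Xi$ be any finite set with $h\le h_0$, and let $f\in H_p^{2m}$. For every $\sigma>0$,
$$|f(x)-I_\Xi f(x)|\le C\rho(x)^{2m}\,M(\L f)(x),\qquad x\in\M .$$
Furthermore,
$$\|f-I_\Xi f\|_q\le C\,\E^{2m}_{p,q}(\Xi)\,\|\L f\|_p\le C\,\E^{2m}_{p,q}(\Xi)\,\|f\|_{H_p^{2m}} .$$
\end{theorem}
\begin{proof}
By (\ref{embed}) and (\ref{Lbound}), the representation (\ref{rep}) is valid. The pointwise bound follows from (\ref{local}) and (\ref{young}). For $p\le q$, the norm bound follows from (\ref{global}) and (\ref{young}). For $q<p$ we have $p>1$, and it follows from the pointwise bound, (\ref{holder}) and the maximal theorem.
\end{proof}

\begin{note}
For integer $m$, $\Lambda^{2m}$ is a differential operator, so $\|f\|_{H_p^{2m}}\le C\|f\|_{W_p^{2m}}$ for $1\le p\le\infty$. The case $p=q$, $\ell_0=-1$ of the theorem is thus (\ref{old}), with the interpolant as the approximant.
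\end{note}

\subsection{Functions of Lower Smoothness}
Proposition \ref{decomp} controls derivatives of the error kernel as well as its size. We can therefore move part of $\L$ onto the kernel.

\begin{theorem}\label{main:mid}
Let $h\le h_0$ and $m+d(1/p-1/2)_+<s<2m$. For $f\in H_p^s$,
$$\|f-I_\Xi f\|_q\le C\,\E^s_{p,q}(\Xi)\,\|f\|_{H_p^s}.$$
\end{theorem}
\begin{proof}
Choose $u\in[1,2]$, with $u=1$ if $p=1$ and $u<p$ otherwise, so that $s>m+\beta$, where $\beta=d(1/u-1/2)$. Put $F=\Lambda^sf$ and $\B=\Lambda^{-s}\L$. The order of $\B$ is $t=2m-s>0$, and $t+\beta<m$. Fix $\kappa<m+d/2$ such that $\eta:=\kappa-(m-t+d/2)>0$.

Decompose $e_x$ by Proposition \ref{decomp}. Lemma \ref{atom} applies to $g_k$ with $n=m$, $r=R_k:=C2^k\rho(x)$ and $A=A_k:=C2^{-k\kappa}\rho(x)^{m-d/2}$. In particular,
$$a(f,g_k)=\sum_j\langle F,\B P_j^2g_k\rangle=\int_\M F\,\B g_k\dif\mu .$$
Split this integral into the parts inside and outside $B(x,2R_k)$. By the lemma and H\"older's inequality,
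\begin{align*}
|a(f,g_k)|&\le CA_k\Bigl(R_k^{m-t-\beta}\|F\|_{L_u(B(x,2R_k))}+R_k^{m-t+d/2}\,\Phi_{R_k}^{d+t}|F|(x)\Bigr)\\
&\le CA_kR_k^{m-t+d/2}\bigl(\Phi_{R_k}^{d+t}|F|^u(x)\bigr)^{1/u}.
\end{align*}
Since $f\in H^m$, the first equality in (\ref{rep}) gives
\begin{equation}\label{midpoint}
|f(x)-I_\Xi f(x)|\le C\rho(x)^s\sum_{k\ge0}2^{-k\eta}\bigl(\Phi_{C2^k\rho(x)}^{d+t}|F|^u(x)\bigr)^{1/u}.
\end{equation}

Let $q<p$. The right side of (\ref{midpoint}) is at most $C\rho(x)^s(M|F|^u(x))^{1/u}$. As $p>u$, the claim follows from (\ref{holder}) and the maximal theorem.

Let $p\le q$. We have $s>m+\beta>d/u$, so each term in (\ref{midpoint}) increases when $\rho(x)$ is replaced by $h$. After this replacement, apply (\ref{young}) with the exponents $p/u$ and $q/u$, and sum over $k$.
\end{proof}

For rougher functions we smooth the target before interpolating. Following the idea of \cite{DeRo}, we retain at each location only the frequencies that the centers resolve there. Let $\varpi=\rho$ if $q<p$, and $\varpi\equiv h$ if $p\le q$. Define the linear scheme
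$$T_\Xi f:=I_\Xi f^\sharp,\qquad f^\sharp:=\sum_{j\ge0}P_j\bigl(\mathbf 1_{\{\varpi\le2^{-j}\}}P_jf\bigr).$$
The sum is finite because $\varpi$ has a positive minimum, and so $f^\sharp$ is smooth.

\begin{theorem}\label{main:lower}
Let $h\le h_0$ and $d(1/p-1/q)_+<s<2m$. For $f\in H_p^s$,
$$\|f-T_\Xi f\|_q\le C\,\E^s_{p,q}(\Xi)\,\|f\|_{H_p^s}.$$
\end{theorem}
\begin{proof}
Put $F=\Lambda^sf$. By (\ref{LP}), $\|P_jf\|_p\le C2^{-js}\|F\|_p$ and $|P_jf|\le C2^{-js}MF$.

If $p\le q$, then (\ref{LP}) gives
\begin{align*}
\|f-f^\sharp\|_q&\le C\sum_{2^{-j}<h}2^{jd(1/p-1/q)}\|P_jf\|_p\le Ch^{s-d(1/p-1/q)}\|F\|_p,\\
\|\L f^\sharp\|_p&\le C\sum_{2^{-j}\ge h}2^{2mj}\|P_jf\|_p\le Ch^{s-2m}\|F\|_p .
\end{align*}
It remains to apply Theorem \ref{main:full} to $f^\sharp$.

If $q<p$, we test against $G\in L_{q'}$. First,
$$|\langle f-f^\sharp,G\rangle|\le\sum_j\int_{\{\rho>2^{-j}\}}|P_jf|\,|P_jG|\dif\mu\le C\int_\M\rho^s\,MF\,MG\dif\mu .$$
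Next, suppose that $\rho(z)\le2^{-j}$. Since $\rho$ is Lipschitz, $1+2^j\rho(y)\le C(1+2^j\dist(y,z))$. So (\ref{LP}), with $\nu=d+1+2m$, gives
$$|(\L P_j)(y,z)|\le C2^{2mj}(1+2^j\rho(y))^{-2m}\,\Phi_{2^{-j}}^{d+1}(y,z).$$
Because $0<s<2m$, it follows that
$$|\L f^\sharp|\le C\sum_j2^{j(2m-s)}(1+2^j\rho)^{-2m}M(MF)\le C\rho^{s-2m}M(MF).$$
By (\ref{rep}), the symmetry of $e$, and (\ref{local}),
$$|\langle f^\sharp-I_\Xi f^\sharp,G\rangle|\le C\int_\M|\L f^\sharp|\,\rho^{2m}MG\dif\mu\le C\int_\M\rho^s\,M(MF)\,MG\dif\mu .$$
Both $p$ and $q'$ exceed $1$. By (\ref{holder}) and the maximal theorem, each of the two pairings is at most $C\,\E^s_{p,q}(\Xi)\|F\|_p\|G\|_{q'}$.
\end{proof}

\begin{note}
For $p\le q$ the proof uses only $\sup_j2^{js}\|P_jf\|_p$, so it also covers the Besov space $B^s_{p,\infty}$.
\end{note}

In \cite{HNW}, error estimates for interpolation are deduced from its stability. Our estimates were obtained without stability, and we can now argue in the opposite direction.

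\begin{corollary}\label{lebesgue}
Let $h\le h_0$, and let $r$ be half the smallest distance between two centers. For $m<s\le2m$ and $d<\kappa<m+d/2$,
$$\sup_{x\in\M}\sum_{\xi\in\Xi}|\chi_\xi(x)|\le C\Bigl(\frac hr\Bigr)^{s},\qquad
|\chi_\xi(x)|\le C\Bigl(\frac hr\Bigr)^{2m-d}\Bigl(1+\frac{\dist(x,\xi)}h\Bigr)^{-\kappa}.$$
\end{corollary}
\begin{proof}
We have $r\le h$. Given $|b_\xi|\le1$, let $f=\sum b_\xi\phi_{\xi,r}$, so that $I_\Xi f=\sum b_\xi\chi_\xi$. The balls $B(\xi,r)$ are disjoint. Hence $\|f\|_\infty\le1$, and $\|\Lambda^sf\|_\infty\le Cr^{-s}$ by (\ref{bump}). Theorems \ref{main:full} and \ref{main:mid} give $\|I_\Xi f\|_\infty\le1+C(h/r)^s$, which is the first claim.

For the second, (\ref{rep}) shows that $\chi_\xi=\phi_{\xi,r}-\int e(\cdot,y)\L\phi_{\xi,r}(y)\dif\mu(y)$. By (\ref{global}) and the triangle inequality,
$$|e(x,y)|\le Ch^{2m-d}\Bigl(1+\frac{\dist(x,\xi)}h\Bigr)^{-\kappa}\Bigl(1+\frac{\dist(y,\xi)}r\Bigr)^{\kappa}.$$
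Since $\kappa<2m$, (\ref{bump}) shows that the integral of the last factor against $|\L\phi_{\xi,r}|$ is at most $Cr^{d-2m}$.
\end{proof}

\subsection{Lower Bounds and Saturation}
As in \cite{KS}, we obtain lower bounds by placing bumps in the gaps of $\Xi$. Two further points need attention. We must bound the distance to the whole space $S_\Xi$, and the nonlocal tails of bumps of different sizes must not accumulate. For the first we use
\begin{equation}\label{dual}
a(f,v)=\int_\M(f-g)\,\L v\dif\mu\le\|f-g\|_q\|\L v\|_{q'},
\end{equation}
which holds for $f\in H^m$, $g\in S_\Xi$ and smooth $v\in V_\Xi$.

\begin{theorem}\label{main:sharp}
Let $h\le h_0$ and $s>0$. There is a smooth $f\ne0$, vanishing on $\Xi$, such that
$$\inf_{g\in S_\Xi}\|f-g\|_q\ge c\,\E^s_{p,q}(\Xi)\,\|f\|_{H_p^s}.$$
\end{theorem}
\begin{proof}
If $r=\delta(y)>0$, then $\phi_{y,r}\in V_\Xi$. By (\ref{coercive}) and (\ref{bumplow}),
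\begin{equation}\label{diag}
a(\phi_{y,r},\phi_{y,r})\ge c\,r^{d-2m}.
\end{equation}

{\bf Case I:} $p\le q$. Take $f=v=\phi_{y,h}$, where $\delta(y)=h$. By (\ref{bump}), $\|f\|_{H_p^s}\le Ch^{d/p-s}$ and $\|\L v\|_{q'}\le Ch^{d/q'-2m}$. Then (\ref{dual}) and (\ref{diag}) give $\|f-g\|_q\ge ch^{d/q}$, as required.

{\bf Case II:} $q<p$. Fix $\sigma>d/\gamma$. Let $y_1$ maximize $\delta$ on $\M$. Inductively, let $y_j$ maximize $\delta$ on the compact set
$$\{x:\ \delta(x)\ge3^\sigma\rho_{y_i}(x)\text{ for all }i<j\},$$
and stop when this set is empty. The radii $r_j=\delta(y_j)$ do not increase. For $i<j$ the defining inequality reads $1+\dist(y_i,y_j)/r_i\ge3(r_i/r_j)^{1/\sigma}$, so
\begin{equation}\label{separated}
\dist(y_i,y_j)\ge2r_i(r_i/r_j)^{1/\sigma}.
\end{equation}
Thus the balls $B(y_j,r_j)$ are disjoint. Their radii are at least $\min\rho_{y_1}>0$, so the process ends. At that point $\delta\le3^\sigma\max_i\rho_{y_i}$ on $\M$, and therefore
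\begin{equation}\label{mass}
\|\delta\|_\gamma^\gamma\le CW,\qquad W:=\sum_ir_i^{\gamma+d}.
\end{equation}

Given $x\in\M$ and $\tau\ge1$, consider the indices with $\dist(x,y_i)\le\tau r_i$. By (\ref{separated}), any two of their radii have ratio at most $\tau^\sigma$. By disjointness, at most $C\tau^d$ of these radii lie in one dyadic interval. So there are at most $C\tau^d\log(2\tau)$ such indices. It follows that, for each $t>0$, the functions $G_i=(1+\dist(\cdot,y_i)/r_i)^{-d-t}$ satisfy $\sum_iG_i\le C$. Since also $\|G_i\|_1\le Cr_i^d$, H\"older's inequality gives
\begin{equation}\label{sumbumps}
\Bigl\|\sum_ir_i^{\gamma/u}G_i\Bigr\|_u\le CW^{1/u},\qquad1\le u\le\infty .
\end{equation}

For signs $\epsilon_i=\pm1$, put
$$f=\sum_i\epsilon_i\,r_i^{s+\gamma/p}\phi_{y_i,r_i},\qquad v=\sum_i\epsilon_i\,r_i^{2m+\gamma/q'}\phi_{y_i,r_i}.$$
By (\ref{bump}) and (\ref{sumbumps}), $\|f\|_{H_p^s}\le CW^{1/p}$ and $\|\L v\|_{q'}\le CW^{1/q'}$ for every choice of signs. When $a(f,v)$ is averaged over all choices, the off-diagonal terms cancel. As $s+\gamma/p+\gamma/q'=\gamma$, (\ref{diag}) shows that the average is at least $cW$. Fix signs with $a(f,v)\ge cW$. Then (\ref{dual}) yields
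$$\inf_{g\in S_\Xi}\|f-g\|_q\ge cW^{1/q}\ge cW^{s/\gamma}\|f\|_{H_p^s},$$
and (\ref{mass}) completes the proof.
\end{proof}

Combining the four theorems gives the result announced in the introduction.

\begin{corollary}\label{summary}
Let $d(1/p-1/q)_+<s\le2m$. Uniformly over all finite $\Xi$ with $h\le h_0$,
$$\sup_{\|f\|_{H_p^s}\le1}\ \inf_{g\in S_\Xi}\|f-g\|_q\asymp\E^s_{p,q}(\Xi).$$
If in addition $s>m+d(1/p-1/2)_+$, then
$$\sup_{\|f\|_{H_p^s}\le1}\|f-I_\Xi f\|_q\asymp\E^s_{p,q}(\Xi).$$
\end{corollary}

The functions $\pm f$ of Theorem \ref{main:sharp} have the same samples. Hence, in the second range, no method based on $f|_\Xi$ improves on the worst case error of interpolation by more than a constant factor.

\begin{note}
For $q<p$ the gain over $h^s$ can be large. Remove from a quasiuniform set of $N$ points all those in a ball of radius $N^{-\gamma/(d(\gamma+d))}$. Then $\E^s_{p,q}$ is still of order $N^{-s/d}$, while $h^s$ is larger by a power of $N$. For $N$ independent uniform points, the mean of $\E^s_{p,q}$ is of order $N^{-s/d}$, while that of $h^s$ is of order $(N/\log N)^{-s/d}$ \cite[Proposition 1]{KS}.
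\end{note}

Finally, the order $2m$ cannot be exceeded by assuming more smoothness, even if the centers are chosen to suit the target.

\begin{theorem}\label{sat}
If $f\in H_1^{2m}$ and $\L f\ne0$, then
$$\liminf_{N\to\infty}\ N^{2m/d}\inf_{\#\Xi\le N}\ \inf_{g\in S_\Xi}\|f-g\|_1>0 .$$
\end{theorem}
\begin{proof}
Put $F=\L f$. For each small $r$ choose a maximal family of disjoint balls $B(y_i,r)$. We claim that
$$\liminf_{r\to0}\sum_i|\langle F,\phi_{y_i,r}\rangle|\ge c_0\|F\|_1,$$
with $c_0>0$ depending only on $\M$. For continuous $F$ this follows from uniform continuity, because $\int\phi_{y_i,r}\ge cr^d$ and the balls $B(y_i,2r)$ cover $\M$. It extends to $L_1$ because the sum is a seminorm bounded by $\|F\|_1$.

Now let $r=\tau N^{-1/d}$ and $\#\Xi\le N$. The balls that meet $\Xi$ have total measure at most $C\tau^d$. Fix $\tau>0$ so that the integral of $|F|$ over any set of this measure is at most $\frac{c_0}2\|F\|_1$. Let $v$ be the sum of $\mathrm{sign}\langle F,\phi_{y_i,r}\rangle\,\phi_{y_i,r}$ over the remaining balls. Then $v\in V_\Xi$, and $a(f,v)\ge\frac{c_0}4\|F\|_1$ for all large $N$, independently of $\Xi$. By (\ref{bump}), $\|\L v\|_\infty\le Cr^{-2m}$. The theorem follows from (\ref{dual}) with $q=1$.
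\end{proof}

On $SO(3)$, the functions excluded by the hypothesis $\L_mf\neq0$ are exactly the polynomials in $\Pi_{\ell_0}$, which belong to every $S_\Xi$.

\section{Concluding Remarks}
The localization in \cite{HS} rests on the addition formula, and the authors suggest extending their approach to other groups and homogeneous spaces. The argument of Section 4 needs no group structure. It uses only the symmetry of the form $a$, the two inequalities (\ref{garding}), and the off-diagonal bound (\ref{offdiag}) with $t=2m$. Lemma \ref{decay} therefore holds for every bilinear form on $H^m$ with these properties.

Several matters are not settled here. For $d/p<s\le m+d(1/p-1/2)_+$ the optimal order is attained by $T_\Xi$, but we have not determined in which part of this range $I_\Xi$ attains it without a separation condition. We do not claim that the exponents in Corollary \ref{lebesgue} are best possible. Our estimates also concern exact data. Unlike the scheme of \cite{HS}, interpolation at clustered centers comes with no bound on the coefficients, and the linear system may be badly conditioned. Lastly, manifolds with boundary would require a separate treatment of boundary effects.

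\end{document}
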